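\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Hg}{\operatorname{Hg}}
\newcommand{\Tr}{\operatorname{Tr}}
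\newcommand{\disc}{\operatorname{disc}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ws}[1]{\langle #1\rangle_{\mathrm{ws}}}

\begin{document}

\begin{center}
{\bfseries\Large Simple Jacobians, polarizations and class numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent{\bfseries Abstract.}\quad
We study the number of complex curves of genus $g$ whose unpolarized Jacobian is a given simple abelian variety. Rotger showed that it is unbounded for $g=2$ and asked about higher even genus. For $g=4$ and for square-free $g\ge3$, we bound it in terms of $g$ outside an exceptional set. The exceptions are defined over number fields, and only $O(X^\eps)$ of them have discriminant at most $X$. Under the Zilber--Pink conjecture there is a bound without exceptions. The same holds for abelian varieties with quaternionic multiplication in any even dimension $g\ge4$. We also prove a Brauer--Siegel theorem for the total number of principal polarizations, with no restriction on the endomorphism ring or the characteristic.

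\section{{\bfseries Introduction}}

By Torelli's theorem, a smooth projective curve is determined by its polarized Jacobian. If the polarization is forgotten, the curve is only determined up to finitely many possibilities. Indeed, Narasimhan and Nori \cite{NaNo} proved that an abelian variety $A$ has a finite number $\pi_0(A)$ of isomorphism classes of principal polarizations. We write $\pi_J(A)\le\pi_0(A)$ for the number of isomorphism classes of smooth curves with Jacobian $A$. This paper compares the sizes of these two numbers in a fixed dimension.

Distinct curves with isomorphic Jacobians were already known to Humbert. Further examples are due to Hayashida and Nishi \cite{HaNi}, Ciliberto and van der Geer \cite{CivdGe} and Howe \cite{Ho}. For simple abelian varieties, Lange \cite{La} bounded $\pi_0(A)$ in terms of the dimension when the endomorphism algebra is a totally real field.

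Rotger \cite{Ro} found a different behaviour for abelian varieties with \emph{quaternionic multiplication}. These are the complex abelian varieties of dimension $2n$ whose endomorphism algebra is a totally indefinite quaternion division algebra over a totally real field of degree $n$. For maximal orders, he expressed $\pi_0(A)$ through class numbers of CM fields and showed that it is unbounded. In dimension $2$ all these polarizations come from curves, so that arbitrarily many curves of genus $2$ share a simple Jacobian. This led him to ask: \emph{can arbitrarily many curves of a given even genus $g\ge4$ have isomorphic Jacobians?}

We consider this question for simple Jacobians, which is the setting of his examples. Let $\disc(A)$ be the absolute discriminant of $\End(A)$ for the reduced trace $\Tr$ to $\Q$. Our first main result is the following.

\begin{theorem}\label{main}
Let $g=4$, or let $g\ge3$ be square-free. There is an integer $N=N(g)$ with the following properties, where $A$ runs through the isomorphism classes of simple complex abelian varieties of dimension $g$.
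\begin{enumerate}
\item For every $\eps>0$ and $X\ge1$,
$$
\sum_{\disc(A)\le X}\max\{\pi_J(A)-N,\,0\}\ll_{g,\eps}X^\eps .
$$
\item If $A$ cannot be defined over a number field, then $\pi_J(A)\le N$.
\item If the Zilber--Pink conjecture holds for the powers of the Torelli locus of genus $g$, then $\pi_J(A)$ is bounded.
\end{enumerate}
The same is true in every even dimension $g\ge4$ if $A$ runs through the abelian varieties with quaternionic multiplication, by any order.
\end{theorem}

For odd $g$ the stronger bound $\pi_0(A)\le2^{g-1}$ is in \cite{Ro}, so the content of the theorem lies in even genus. Parts (1) and (2) are unconditional, and both fail for $g=2$. Note that the sum in (1) runs over uncountably many abelian varieties. We do not prove that $\pi_J(A)$ is bounded over $\overline\Q$ without the hypothesis in (3). What (1) gives there is $\pi_J(A)\ll\disc(A)^\eps$.

We derive Theorem \ref{main} from the more general Theorem \ref{jac}. The proof follows the strategy of Pila and Zannier, which was applied to isogeny classes by Orr \cite{Orr} and Richard--Yafaev \cite{RiYa}. Those papers fix the isogeny class, whereas here it varies. Uniform bounds for transcendental isogeny classes in products of modular curves were obtained by Freitag and Scanlon \cite{FrSc}, by differential algebra. The idea of deducing uniformity from unlikely intersections in a high power appears in Stoll's paper \cite{St}. Baldi, Binyamini, Daw and Urbanik \cite{BBDU} have recently used a subpolynomial count in place of the Zilber--Pink conjecture, for a different problem.

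Our second main result gives the size of $\pi_0(A)$. Let $A$ be an abelian variety over any algebraically closed field, with a principal polarization $\lambda$ and Rosati involution $\dagger$. Write $\End(A)\otimes\Q=E'\times E''$, where $E''$ collects the simple factors that are fields or totally definite quaternion algebras. Put
$$
I=\End(A)\cap E',\qquad \Lambda=\{x\in I: x^\dagger=-x,\ \operatorname{trd}(x)=0\},
$$
where $\operatorname{trd}$ is the reduced trace to the centre of $E'$. Let $D$ and $\Delta$ be the discriminants of $I$ and $\Lambda$ for the positive definite form $\Tr(xy^\dagger)$. The zero lattice has discriminant $1$.

\begin{theorem}\label{BS}
For every principally polarized abelian variety $(A,\lambda)$ of dimension $g$ and every $\eps>0$,
$$
\Delta^{1/2}D^{-\eps}\ll_{g,\eps}\pi_0(A)\ll_{g,\eps}\Delta^{1/2}D^{\eps}.
$$
\end{theorem}

For maximal quaternion orders over a fixed field, this is \cite[Theorem 8.1]{Ro}. Mass formulas were used to count polarizations on powers of elliptic curves in \cite{IKO} and \cite{LiTs}. The point of Theorem \ref{BS} is its uniformity over all algebras and all orders.

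As an application, a uniform version of the Narasimhan--Nori theorem is equivalent to Coleman's conjecture on endomorphism rings (cf.\,\cite{BFGR}). Other relations between this conjecture and uniformity statements can be found in \cite{Re} and \cite{OSZ}.

\begin{corollary}\label{coleman}
Fix $d\ge1$ and consider the abelian varieties defined over number fields of degree at most $d$. The following are equivalent.
\begin{enumerate}
\item In each dimension, only finitely many rings occur as $\End(A_{\overline\Q})$.
\item In each dimension, $\pi_0(A_{\overline\Q})$ is bounded.
\end{enumerate}
\end{corollary}

Finally, we expect that neither the exceptions nor the restrictions on $g$ in Theorem \ref{main} are needed.

\begin{conjecture}
For every $g\ge3$, the number $\pi_J(A)$ is bounded on simple complex abelian varieties of dimension $g$.
\end{conjecture}

Throughout the paper, \emph{bounded} means bounded in terms of $g$, and implied constants depend only on $g$ and $\eps$.

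\section{{\bfseries Abelian varieties of quaternionic type and their Hodge group}}

Until the end of Section \ref{count} we work over $\C$. Let $V=\Q^{2g}$ with its standard symplectic form. We regard a point $x$ of the Siegel space $\cH_g$ as a complex structure $J_x$ on $V_\R$, and write $A_x$ for the corresponding principally polarized abelian variety. Let $\varpi:\cH_g\to\cA_g$ be the uniformization of the moduli space, $\cF\subset\cH_g$ Siegel's fundamental domain, and $\cT\subset\cA_g$ the closure of the locus of Jacobians. The points of $\cT$ are the Jacobians of stable curves of compact type. Thus, if $A$ is simple, $\pi_J(A)$ is the number of points of $\cT$ with underlying abelian variety $A$.

A \emph{special} subvariety of $\cA_g^k$ is the image $\varpi(\cX)$ of a connected Shimura subdatum $(G,\cX)$. We always take $G$ to be the generic Mumford--Tate group on $\cX$. Given a splitting $(G^{\mathrm{ad}},\cX)=(G_1,\cX_1)\times(G_2,\cX_2)$, the subvarieties $\varpi(\cX_1\times\{x_2\})$ are called \emph{weakly special}. Both classes are stable under coordinate projections. On a special subvariety, the nonempty fibres of such a projection are finite unions of weakly special subvarieties, all of the same dimension. See \cite{MoOo} for these notions.

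\begin{definition}
An abelian variety $A$ is of \emph{quaternionic type} if $B=\End(A)\otimes\Q$ is a totally indefinite quaternion division algebra over a totally real field $F$, and the Hodge group $\Hg(A)$ is the whole centralizer of $B$ in the symplectic group of a polarization.
\end{definition}

Write $\dim A=2[F:\Q]r$. Then $\Hg(A)$ is almost $\Q$-simple, its group of real points is $\Sp_{2r}(\R)^{[F:\Q]}$, and the Hodge cocharacter is noncentral in every factor. The next lemma is known (cf.\,\cite{BGK}), and we recall the argument.

\begin{lemma}\label{auto}
The condition on $\Hg(A)$ is automatic if $r$ is odd or $r=2$.
\end{lemma}

\emph{Proof.} The group $\Hg(A)$ is semisimple with commutant $B$. Hence $H_1(A,\C)=\bigoplus_{\sigma:F\to\R}V_\sigma^{\oplus2}$, where the $V_\sigma$ are pairwise nonisomorphic irreducible symplectic representations of dimension $2r$. Each is a tensor product of self-dual minuscule representations of classical simple Lie algebras \cite[\S1.3]{De}. These have even dimension. Those which are symplectic of dimension $4$, or of dimension $2$ modulo $4$, are standard representations of symplectic algebras. Since a tensor product of two planes is orthogonal, $\Lie\Hg(A)_\C$ maps onto each $\mathfrak{sp}(V_\sigma)$. It maps onto their product because the $V_\sigma$ are not isomorphic. $\Box$

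\begin{lemma}\label{over}
Let $(G,\cX)$ be a connected Shimura subdatum for $\cA_g$, and let $x\in\cX$ with $A_x$ of quaternionic type. Then $G^{\mathrm{ad}}$ is $\Q$-simple.
\end{lemma}

\emph{Proof.} The Hodge cocharacter $\mu$ of $x$ projects nontrivially to every $\Q$-simple factor of $G^{\mathrm{ad}}$, and so does $\Hg(A_x)$. By Galois conjugation, $\Hg(A_x)_\C$ maps nontrivially to every absolutely simple factor. The same is then true of $\mu$, which is noncentral in each factor of $\Hg(A_x)_\C$.

Now $\mu$ has only two weights on $V_\C$. Hence at most one simple factor of $G_\C^{\mathrm{der}}$ acts nontrivially on each irreducible constituent. Two distinct $\Q$-simple factors would therefore give a decomposition of the Hodge structure $V$. This is impossible, since $A_x$ is simple. $\Box$

\medskip
We shall also need to compare the period points of two polarizations on the same abelian variety.

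\begin{proposition}\label{height}
Let $x,x'\in\cF$ have the same underlying simple abelian variety $A$. There is a nonsingular integer matrix $\gamma$ with $J_{x'}=\gamma J_x\gamma^{-1}$ and with entries $\ll\disc(A)^c$, where $c$ depends only on $g$.
\end{proposition}

\emph{Proof.} Write the polarizations as $\lambda$ and $\lambda s$, with $s\in\End(A)^*$. The form $\Tr(f^\dagger sf)$ on $\End(A)$ is positive definite of discriminant $\disc(A)$. By Minkowski's theorem, some $f\ne0$ satisfies $\Tr(f^\dagger sf)\le M^2$ with $1\le M\ll\disc(A)$. It is an isogeny $A_x\to A_{x'}$ of operator norm at most $M$ for the Riemann metrics. Its adjoint $f^*$ has the same norm. It also preserves the lattices, because the polarizations are principal.

Since $x\in\cF$, a suitable ordering of the standard basis is reduced for the metric of $A_x$. This means that its Gram--Schmidt coefficients are bounded and that the Gram--Schmidt lengths $t_1,\dots,t_{2g}$ are comparable to the successive minima. Define $t_i'$ likewise for $x'$. The maps $f$ and $f^*$ show that $t_i/M\ll t_i'\ll Mt_i$.

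Call $i$ a gap if $t_{i+1}>CM^2t_i$, for a large constant $C=C(g)$. At a gap, comparison of lengths shows that both $f$ and $f^*$ respect the spans of the first $i$ basis vectors. So $f$ also respects their orthogonal complements. In the orthonormal Gram--Schmidt frames, $f$ is therefore block diagonal, with blocks separated by the gaps and entries at most $M$. Within a block we have $t_j/t_i'\ll M^{4g+1}$. Hence the matrix $\gamma$ of $f$ in the lattice bases has entries $\ll M^{4g+2}$. $\Box$

\section{{\bfseries Quaternionic Shimura varieties versus the Torelli locus}}

Let $g=2n$, and let $B\subset\End(V)$ be a totally indefinite quaternion division algebra over a totally real field $F$ of degree $n$. Assume that the adjoint involution of the symplectic form restricts to a positive involution of $B$. The points of $\cH_g$ that commute with $B$ form a product $\cX$ of $n$ half-planes \cite{Sh}. It is homogeneous under the centralizer $H$ of $B$ in $\Sp(V)$, which is the norm one group of $B^{\mathrm{op}}$. The variety $\varpi(\cX)$ is compact, and $H$ acts irreducibly on $V$.

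\begin{proposition}\label{notin}
If $n\ge2$, then $\varpi(\cX)$ is not contained in $\cT$.
\end{proposition}

For $n\ge5$ this follows from the work of Hain \cite{Hain} and de Jong--Zhang \cite{dJZh}. Their method, which we follow at the end of the proof, needs the decomposable points to have large codimension. We first examine these points infinitesimally.

A tangent vector to $\cH_g$ at $x$ is a variation $\dot\tau$ of the period matrix. We identify it with the symmetric antilinear operator $v\mapsto\dot\tau(\operatorname{Im}\tau)^{-1}\bar v$ on $\Lie A_x=V_\R$. For $x\in\cX$, the field $F$ decomposes $\Lie A_x$ into orthogonal complex planes $M_\sigma$, and
$$
\fp:=T_x\cX=\bigoplus_\sigma\C\xi_\sigma ,
$$
where $\xi_\sigma$ is an antilinear isometry on $M_\sigma$ and is zero on the other planes. The space $\C\xi_\sigma$ generates the corresponding simple factor of $\Lie H_\R$. As $H$ is almost $\Q$-simple, we obtain:
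\begin{equation}\label{star}
\text{if $W\subset V$ is rational and $\C\xi_\sigma$ preserves $W_\R$ for some $\sigma$, then $W=0$ or $V$.}
\end{equation}

\begin{lemma}\label{split}
Let $x\in\cX$ and let $A_x=A'\times A''$ be a nontrivial polarized product.
\begin{enumerate}
\item If $\dim A''\ge2$, no complex hyperplane $L\subset\Lie A''$ satisfies $\fp L\subset\Lie A''$.
\item If $\Lie A''=\C v$, the map $\xi\mapsto\xi v\bmod\C v$ is injective on $\fp$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Suppose that $L$ is as in (1), and put $\ell_\sigma=M_\sigma\cap\Lie A''$. Then $\bigoplus\ell_\sigma=W_\R$, where $W$ is the largest $F$-subspace of $H_1(A'',\Q)$. As $\xi_\sigma L\subset\ell_\sigma$ for all $\sigma$ and $L\neq0$, we have $0\ne W\ne V$. So each $\ell_\sigma$ is a complex line. Since $n\ge2$, there is a nonzero $v\in L\cap W_\R$. Choose $\sigma$ with $v_\sigma\ne0$. Then $v_\sigma$ spans $\ell_\sigma$ and $\xi_\sigma v_\sigma=\xi_\sigma v\in\ell_\sigma$. This contradicts \eqref{star}.

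For (2), let $\xi\ne0$ and $\xi v\in\C v$. If $\xi v=0$, then $\xi_\sigma v=0$ for some $\sigma$, again contradicting \eqref{star}. Otherwise the restrictions of $\xi$ and $i\xi$ to $\C v$ generate $\mathfrak{sl}_2(\R)$. The stabilizer of $H_1(A'',\Q)$ in $\Lie H$ then induces $\mathfrak{sl}_2(\Q)$ on this plane. By Levi's theorem it contains a nonzero nilpotent element, which is impossible in the division algebra $B^{\mathrm{op}}$. $\Box$

\medskip
Next we recall the shape of $\cT$ near a decomposable point. Let $s\mapsto\tau(s)$ be a holomorphic arc in $\varpi^{-1}(\cT)$. After a ramified base change, it is the period map of a family of stable curves of compact type. Choose the homology basis so that $\tau(0)$ is block diagonal, with one block for each component of positive genus of the special fibre. Let two such components $C_a$ and $C_b$ be joined by nodes with smoothing parameters $t_1,\dots,t_l$, the first at $p\in C_a$ and the last at $q\in C_b$. Then
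\begin{equation}\label{plumb}
\tau_{ab}=t_1\cdots t_l\,\big(c_l\,\beta\,\omega_a(p)\otimes\omega_b(q)+o(1)\big).
\end{equation}
Here $c_l\ne0$ is a constant and $\omega_a$, $\omega_b$ are the vectors of normalized differentials. The factor $\beta$ is the product, over the intermediate components, of the normalized bidifferential of the second kind evaluated at the two nodes on the path. The divisibility holds because $\tau_{ab}$ vanishes when any $t_i$ does. The leading coefficient is given by \cite[Proposition stated after Theorem 1.1]{HuNo}, which extends formulas of Fay \cite{Fay} and Yamada.

Call $C_a$ and $C_b$ \emph{adjacent} if all the intermediate components are rational. In that case $\beta\ne0$, so $t_1\cdots t_l=O(s)$. It follows that
\begin{equation}\label{first}
\dot\tau_{ab}\in\C\,\omega_a(p)\otimes\omega_b(q)\ \text{ if $C_a$, $C_b$ are adjacent,}\qquad\dot\tau_{ab}=0\ \text{ otherwise.}
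\end{equation}

\begin{lemma}\label{dec}
Assume that $\varpi(\cX)\subset\cT$. Then $\varpi(\cX)$ has only finitely many decomposable points, and it has none if $n=2$.
\end{lemma}

\emph{Proof.} Let $A_x$ be decomposable. For each $\xi\in\fp$ choose an arc in $\cX$ with tangent $\xi$, and a limit curve as above. There are finitely many possible dual trees labelled by the factors of $A_x$. So one tree occurs for a Zariski dense set $\Xi\subset\fp$.

Suppose that it has a leaf $C_a$ of genus between $2$ and $g-2$, and write $A_x=J(C_a)\times A'$. By \eqref{first}, the block of $\xi$ from $\Lie J(C_a)$ to $\Lie A'$ has rank at most one for $\xi\in\Xi$, hence for all $\xi\in\fp$. In a linear space of maps of rank at most one, either all the maps or all their adjoints vanish on a common hyperplane. This contradicts Lemma \ref{split}(1).

There are at least two leaves, each of positive genus, so one of them is elliptic. Thus every decomposable point has an elliptic factor. By Lemma \ref{split}(2), a given rational plane in $V$ defines such a factor only at isolated points of $\cX$. The decomposable locus of $\varpi(\cX)$ is therefore countable. Being algebraic, it is finite.

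Now let $n=2$, so that $g=4$ and $\dim\fp=2$. We go through the possible dimensions of the indecomposable factors of $A_x$.

\smallskip
\emph{Dimensions $(1,3)$.} By \eqref{first} and Lemma \ref{split}(2), the canonical image of the component of genus $3$ contains a line. But that image is an irreducible quartic or conic.

\smallskip
\emph{Dimensions $(1,1,1,1)$.} The entries $\xi_{ij}$ of $\dot\tau$, for $i\ne j$, are linear forms on $\fp$, which we place on the edges of a tetrahedron. By Lemma \ref{split}(2), the three forms at each vertex span $\fp^\vee$. Put $a=\xi_{12}\xi_{34}$, $b=\xi_{13}\xi_{24}$ and $c=\xi_{14}\xi_{23}$. The lowest term of Schottky's relation at a diagonal period matrix is Poincar\'e's relation (cf.\,\cite[Chapter III]{Fay}), which gives
$$
a^2b^2+b^2c^2+c^2a^2=2abc(a+b+c).
$$
If $a$ vanished identically, so would $b$ or $c$. Two edges at one vertex would then carry the zero form, which is excluded. By symmetry, $a$, $b$ and $c$ are nonzero binary quadratic forms. They map $\mathbb P^1$ into an irreducible plane quartic, so they are proportional, say to $\ell\ell'$. Up to scalars, each pair of opposite edges then carries $\ell$ and $\ell'$. Either the three edges carrying $\ell$ or the three carrying $\ell'$ meet at a vertex, a contradiction.

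\smallskip
\emph{Dimensions $(1,1,2)$.} The component $C$ of genus $2$ is not a leaf. So, for $\xi\in\Xi$, the limit curve is $C$ with elliptic tails $E_1$, $E_2$ at distinct points $P_1$, $P_2$ depending on $\xi$. Write $\Lie E_i=\C v_i$, and let $L_i\xi$ be the component of $\xi v_i$ in $\Lie J(C)$. By \eqref{first}, $\dot\tau_{12}=0$ on $\fp$. Hence $L_1$ and $L_2$ are isomorphisms $\fp\to\Lie J(C)$, by Lemma \ref{split}(2). Moreover, $\eta=\sum_\sigma\xi_\sigma$ is an antilinear isometry and $v_1\perp v_2$. Therefore
\begin{equation}\label{orth}
\langle L_1\eta,L_2\eta\rangle=\langle\eta v_1,\eta v_2\rangle=0
\end{equation}
for the hermitian form of the polarization.

Let $\kappa:C\to\mathbb P(\Lie J(C))$ be the canonical double cover, and let $\rho$ be the projectivity induced by $L_2L_1^{-1}$. Put
$$
\Gamma=\{(P_1,P_2)\in C\times C:\kappa(P_2)=\rho\,\kappa(P_1)\}.
$$
A point of $\Gamma$ determines, up to a common scalar, a vector $\xi\ne0$ and tangent vectors $w_i\in T_{P_i}C$ whose Abel--Jacobi images are $L_i\xi$. Let $Q$ be the quadratic term at $x$ of the function $\tau_{12}$ on $\cX$, and let $\Omega$ be the normalized bidifferential of $C$. By \eqref{plumb}, there is a constant $c\ne0$ such that
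$$
Q(\xi)=c\,\Omega(w_1,w_2)
$$
at infinitely many points of $\Gamma$ off the diagonal. This identity thus holds along an irreducible component $\Gamma_0$ other than the diagonal. Since $\Omega$ has a pole along the diagonal, $\Gamma_0$ does not meet it.

But $\Gamma$ meets the diagonal, because $\rho$ has a fixed point. So $\Gamma_0\ne\Gamma$. As $\Gamma$ has degree $2$ over each factor, $\Gamma_0$ is the graph of an automorphism $\varphi$ of $C$ without fixed points. It acts on the plane $\Lie J(C)$ by a unitary multiple of $L_2L_1^{-1}$. By \eqref{orth}, it sends some nonzero vector to an orthogonal one, so its trace is zero. The Lefschetz number of $\varphi$ is then $2$, a contradiction. $\Box$

\medskip
\emph{Proof of Proposition \ref{notin}.} Assume that $\varpi(\cX)\subset\cT$. Let $\Gamma\subset H(\Q)$ be a torsion-free arithmetic group that preserves the lattice and acts trivially on it modulo $3$. Then $Y=\Gamma\backslash\cX$ is a projective manifold, finite over $\varpi(\cX)$. Let $Y'\subset Y$ be the closed set of decomposable or hyperelliptic points.

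The moduli space of smooth hyperelliptic curves is affine, so every complete curve in $Y'$ contains a decomposable point. By Lemma \ref{dec}, $\dim Y'\le1$, and $Y'$ is finite if $n=2$. Thus $Y'$ has codimension at least $2$, and $Y\setminus Y'$ has fundamental group $\Gamma$.

With level $3$ structure, the Torelli map is an \'etale double cover of its image away from the hyperelliptic locus \cite{OoSt}. So an \'etale cover of $Y\setminus Y'$ of degree at most $2$ carries a family of smooth curves with the given Jacobians. We obtain a homomorphism with infinite image from an irreducible lattice of $\mathrm{SL}_2(\R)^n$ to the mapping class group. In real rank at least $2$, all such homomorphisms have finite image, by the theorem of Farb and Masur \cite{FaMa}. $\Box$

\begin{corollary}\label{nows}
Let $g\ge4$. No weakly special subvariety of positive dimension contained in $\cT$ passes through a point of quaternionic type.
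\end{corollary}

\emph{Proof.} Let $A_x$ be such a point, with endomorphism algebra $B$ over $F$, and write $g=2[F:\Q]r$. By Lemma \ref{over}, a weakly special subvariety of positive dimension through $\varpi(x)$ is special. It therefore contains the image of $\Hg(A_x)(\R)\cdot x$, which is the set of all points of $\cH_g$ commuting with $B$.

The $B$-module $V$ is an orthogonal sum of $r$ modules of rank one. So the $F$-vector space of self-adjoint elements of $\End_B(V)$ contains the algebra $F^r$. Every self-adjoint element satisfies its Pfaffian characteristic polynomial, of degree $r$. By weak approximation, choose one which is close to a regular element of $F^r$ at the real places and at a prime ramified in $B$, and whose polynomial is irreducible at some prime split in $B$.

This element generates a totally real field $F'$ of degree $g/2$ over $\Q$, and $B\otimes_FF'$ is a division algebra with positive involution. Its Shimura variety lies in the given weakly special subvariety, and Proposition \ref{notin} applies. $\Box$

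\section{{\bfseries The number of Jacobian polarizations}}\label{count}

\begin{theorem}\label{jac}
Let $g\ge4$ be even. Statements (1) and (3) of Theorem \ref{main} hold when $A$ runs through the abelian varieties of quaternionic type of dimension $g$.
\end{theorem}

Put $m=g(g+1)/2$ and $k=m+1$. We work in $\cT^k\subset\cA_g^k$. For an irreducible subvariety $U$, let $\langle U\rangle$ and $\ws U$ be the smallest special and weakly special subvarieties containing it, and put
$$
\delta(U)=\dim\langle U\rangle-\dim U,\qquad\delta_{\mathrm{ws}}(U)=\dim\ws U-\dim U .
$$
A subvariety $U\subset\cT^k$ is \emph{optimal} if every strictly larger irreducible subvariety of $\cT^k$ has strictly larger $\delta$. It is \emph{weakly optimal} if the same holds for $\delta_{\mathrm{ws}}$. The Zilber--Pink conjecture for $\cT^k$ says that there are finitely many optimal subvarieties \cite[Conjecture 3.4]{DaRe}. We use the following three theorems.

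\smallskip
\emph{Ax--Schanuel} (Mok--Pila--Tsimerman \cite{MPT}). Let $x(t)$ be a nonconstant real analytic path in $\cH_g^k$. Let $W$ be its Zariski closure in the compact dual, and let $U$ be the Zariski closure of $\varpi(x(t))$. Then $\delta_{\mathrm{ws}}(U)\le\dim W-1$. (Apply their theorem inside $\ws U$, to an analytic component of $W\cap\varpi^{-1}(U)$ containing the path.)

\smallskip
\emph{Geometric finiteness} (Daw--Ren \cite[Proposition 6.3]{DaRe}, unconditional by \cite{MPT}). There are finitely many subdata $(G,\cX)$ with splittings $\cX=\cX_1\times\cX_2$ such that, for each weakly optimal $U\subset\cT^k$, we have $\ws U=\varpi(\cX_1\times\{x_2\})$ for one of them and some $x_2\in\cX_2$.

\smallskip
\emph{Counting} (Habegger--Pila \cite[Corollary 7.2]{HaPi}, after Pila--Wilkie). Let $Z\subset\R^a\times\R^b$ be definable in $\R_{\mathrm{an},\exp}$, and let $\eps>0$. There is a constant $C$ with the following property. Suppose that a set $\Sigma$ of points $(\gamma,x)\in Z$, with $\gamma$ rational of height at most $T$, has more than $CT^\eps$ distinct second coordinates. Then there is a continuous path $(\gamma(t),x(t))$ in $Z$, for $0\le t\le1$, analytic on $(0,1)$, such that $\gamma(t)$ is semialgebraic, $x(t)$ is nonconstant, and $x(0)$ is the second coordinate of a point of $\Sigma$.

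\begin{definition}
A point $P=(P_1,\dots,P_k)\in\cT^k$ is \emph{admissible} if all its coordinates have the same underlying abelian variety $A$, and $A$ is of quaternionic type. We then put $\disc(P)=\disc(A)$.

For a subvariety $S\subset\cA_g^k$, let $S_i$ be the closure of its projection to the first $i$ coordinates, with $S_0$ a point. A special subvariety $S$ is \emph{constrained} if $S_i\to S_{i-1}$ has finite fibres for some $i$.
\end{definition}

\begin{lemma}\label{constr}
Let $U\subset\cT^k$ be an irreducible subvariety containing an admissible point $P$. If $S\supset U$ is special and $\dim S-\dim U\le m$, then $S$ is constrained.
\end{lemma}

\emph{Proof.} Put $d_i=\dim S_i-\dim S_{i-1}$ and $u_i=\dim U_i-\dim U_{i-1}$. The fibres of $S_i\to S_{i-1}$ have dimension $d_i$, so $u_i\le d_i$. Since $\sum(d_i-u_i)\le m<k$, equality holds for some $i$.

The fibre of $U_i\to U_{i-1}$ has a component of dimension at least $d_i$ through $(P_1,\dots,P_i)$. This is then a component of a fibre of $S_i\to S_{i-1}$. It gives a weakly special subvariety of dimension $d_i$ in $\cT$ through $P_i$. By Corollary \ref{nows}, $d_i=0$. $\Box$

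\begin{proposition}\label{thin}
There is a finite set $\cS$ of constrained special subvarieties such that only $O(X^\eps)$ admissible points $P$ with $\disc(P)\le X$ lie outside their union.
\end{proposition}

\emph{Proof.} Let $\cS$ consist of those $\varpi(\cX)$ in the geometric finiteness theorem which are constrained. By \cite{PeSt}, $\varpi|_{\cF}$ is definable in $\R_{\mathrm{an},\exp}$. Hence so is
$$
Z=\{(\gamma,x)\in\GL_{2g}(\R)^k\times\cF^k:\ \varpi(x_i)\in\cT,\ J_{x_i}=\gamma_iJ_{x_1}\gamma_i^{-1}\text{ for all }i\}.
$$
By Proposition \ref{height}, every admissible point of discriminant at most $X$ lifts to a point of $Z$ with $\gamma$ integral of height $\ll X^c$. If the proposition fails, the counting theorem gives a path $(\gamma(t),x(t))$ such that $P=\varpi(x(0))$ is admissible and lies in no member of $\cS$.

Let $W$ and $U$ be the Zariski closures of $x(t)$ and $\varpi(x(t))$ for $0<t<1$. Then $P\in U\subset\cT^k$ and $\dim U>0$. The entries of $\gamma(t)$ generate a field of transcendence degree at most $1$ over $\C$. Moreover, all of $x(t)$ is a rational function of $\gamma(t)$ and of any one coordinate $x_i(t)$.

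If some $x_i(t)$ were constant, we would have $\dim W\le1$. By Ax--Schanuel, $U$ would be weakly special, and its projection to a nonconstant coordinate would contradict Corollary \ref{nows}. So no coordinate is constant on $U$.

In any case $\dim W\le m+1$, so $\delta_{\mathrm{ws}}(U)\le m$. Enlarge $U$ to a weakly optimal $U'\subset\cT^k$ with $\delta_{\mathrm{ws}}(U')\le m$. Write $\ws{U'}=\varpi(\cX_1\times\{x_2\})$, with $(G,\cX)$ in the finite list.

We claim that $\cX_2$ is a point. Apply Lemma \ref{over} to the image of $(G,\cX)$ in the $i$-th coordinate. It shows that exactly one $\Q$-simple factor of $G^{\mathrm{ad}}$ acts on this coordinate. That factor belongs to $G_1$, because the coordinate is not constant on $U'$. Hence $G_2$ acts trivially on every coordinate, which proves the claim.

Thus $\ws{U'}=\varpi(\cX)$, and this variety is constrained by Lemma \ref{constr}. It is a member of $\cS$ containing $P$, a contradiction. $\Box$

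\medskip
\emph{Proof of Theorem \ref{jac}.} For each $S\in\cS$, choose an index $i(S)$ such that $S_{i(S)}\to S_{i(S)-1}$ has finite fibres. Let $N_S$ bound their cardinality, and put $N=\sum_SN_S$.

Let $A$ be of quaternionic type with $\pi_J(A)>N$. Choose points $P_1,\dots,P_k$ of $\cT$ with underlying variety $A$, one after another. At step $i$, require that $(P_1,\dots,P_i)\notin S_i$ for every $S$ with $i(S)=i$. Each step excludes at most $N$ choices. So $A$ gives at least $\pi_J(A)-N$ admissible points outside the members of $\cS$. Statement (1) now follows from Proposition \ref{thin}.

For (3), let $P$ be admissible. Its coordinates have isomorphic Hodge structures, so its Mumford--Tate group is that of $P_1$, and $\delta(\{P\})\le m$. Hence $P$ lies in an optimal subvariety $U$ with $\delta(U)\le m$. By Lemma \ref{constr}, $\langle U\rangle$ is constrained. Under the Zilber--Pink conjecture, finitely many constrained special subvarieties therefore contain all admissible points. The preceding argument, applied to this finite set, bounds $\pi_J(A)$. $\Box$

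\section{{\bfseries Principal polarizations and class numbers of unitary groups}}

We now let $(A,\lambda)$ be any principally polarized abelian variety of dimension $g$ over an algebraically closed field, and we use the notation of Theorem \ref{BS}. Let $R=\End(A)$, and from now on let $m\le4g^2$ be its rank. The principal polarizations of $A$ are the $\lambda s$, with $s\in R^*$ symmetric and positive. Two of them are isomorphic exactly when $s'=u^\dagger su$ for some $u\in R^*$ (cf.\,\cite{La}).

For $x=(x',x'')\in(E'\times E'')^*$, put $\nu(x)=(\operatorname{nrd}(x'),x'')$, where $\operatorname{nrd}$ is the reduced norm to the centre. Define algebraic groups over $\Q$ by
$$
H=\ker\nu,\qquad G=G_\lambda=\{x\in H:x^\dagger x=1\}.
$$
Integral points always refer to $R$. Thus $H(\Z_p)=H(\Q_p)\cap R_p$, where $R_p=R\otimes\Z_p$. Put $K_p=G(\Q_p)\cap R_p$, $K=\prod K_p$ and
$$
h(\lambda)=|G(\Q)\backslash G(\Af)/K|.
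$$

We use the following standard facts (see \cite{PlRa} and \cite{Sa}). The group $H$ is simply connected. By the definition of $E'$, none of its factors is compact at infinity, so it satisfies strong approximation. The group $G$ is a product of restrictions of scalars of forms of $\mathrm{SO}$, $\Sp$ and $\mathrm{SU}$. It is connected, $G(\R)$ is compact, and $\Lie G=\Lambda\otimes\Q$. Its torsors satisfy the Hasse principle, and its Tamagawa number is $2^a$, where $a$ is the number of orthogonal factors.

If $p\nmid2D$, then $I\otimes\Z_p$ is self-dual for the trace form. It is therefore a maximal order in an unramified algebra, and a direct factor of $R_p$. In this case $H$ and $G$ extend to reductive group schemes over $\Z_p$ with the given integral points.

\begin{lemma}\label{local}
For each prime $p$, the symmetric elements of $H(\Z_p)$ fall into a bounded number of classes under $s\mapsto u^\dagger su$, $u\in H(\Z_p)$.
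\end{lemma}

\emph{Proof.} Put $q=p$ for odd $p$, and $q=8$ for $p=2$. If $s\equiv s'\bmod qR_p$, then $u=\exp(\frac12\log(s^{-1}s'))$ lies in $H(\Z_p)$ and $u^\dagger su=su^2=s'$. This settles $p=2$.

For odd $p$, let $\bar H\subset\GL_m(\F_p)$ be the image of $H(\Z_p)$, and put $\theta(x)=(x^\dagger)^{-1}$. The map $s\mapsto\theta s$ embeds our set of classes in the set of conjugacy classes of involutions of $\bar H\rtimes\Z/2$, where $\Z/2$ acts by $\theta$. Each of the latter meets a fixed Sylow $2$-subgroup.

By Jordan's theorem, which holds for linear groups of order prime to $p$, this Sylow subgroup has an abelian normal subgroup $M$ of bounded index with at most $m$ generators. The involutions in one coset of $M$ form at most $|H^1(\Z/2,M)|\le2^m$ classes under $M$. $\Box$

\begin{proposition}\label{classes}
We have $h(\lambda)\ll\pi_0(A)\ll D^\eps\max_{\lambda'}h(\lambda')$, where $\lambda'$ runs through the principal polarizations of $A$.
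\end{proposition}

\emph{Proof.} We begin with the lower bound. By strong approximation, any $x\in G(\Af)$ can be written as $x=hu$ with $h\in H(\Q)$ and $u\in H(\hat\Z)$. Then $s=h^\dagger h=(u^{-1})^\dagger u^{-1}$ is a positive symmetric unit of $R$.

Suppose that $x_1$ and $x_2$ give $s_2=v^\dagger s_1v$ with $v\in R^*$. Then $x_2=\gamma x_1\kappa$, where $\gamma=h_2v^{-1}h_1^{-1}$ is rational, $\kappa=u_1^{-1}vu_2$ is an integral unit, and both are unitary. The element $\nu(\gamma)=\nu(v)^{-1}$ lies in the group of unitary elements of $\nu(R^*)$. This group is discrete and compact, hence finite, and it has bounded order by Minkowski's bound. If $x_2$ and $x_3$ give the same value $\nu(\gamma)$, then $x_3\in G(\Q)x_2K$. So boundedly many double cosets give the same class of polarizations.

We turn to the upper bound. For a symmetric unit $s$, the element $\nu(s)$ is an integral unit of the centre, fixed by $\dagger$. The group $U$ generated by these elements has boundedly many generators, by Dirichlet's theorem. Every $w\in U$ is $\nu(u)$ for some $u\in R^*$, and then $\nu(u^\dagger su)=w^2\nu(s)$. So there are at most $|U/U^2|$ polarizations $\lambda_j$ such that every principal polarization is isomorphic to some $\lambda_js$ with $\nu(s)=1$.

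Replacing $\lambda$ by $\lambda_j$, it remains to count the $H(\Z)$-classes of positive symmetric $s\in H(\Z)$. Put two such elements in the same \emph{genus} if they are equivalent under $H(\Z_p)$ for every $p$. For $p\nmid2D$ this condition is automatic, by Lang's theorem and Hensel's lemma. Indeed, their transporter is a torsor under a reductive group scheme with connected fibres. (In a symplectic factor, this uses that a positive element of norm $1$ has Pfaffian $1$.) By Lemma \ref{local}, each prime dividing $2D$ contributes a bounded factor, so there are $O(D^\eps)$ genera.

Fix $s$, and let $s'$ be in its genus. Both are positive, so they are equivalent under $H(\R)$. By the Hasse principle, $s'=h^\dagger sh=u^\dagger su$ with $h\in H(\Q)$ and $u\in H(\hat\Z)$. Then $hu^{-1}\in G_{\lambda s}(\Af)$, and its double coset determines the $H(\Z)$-class of $s'$. So the genus has at most $h(\lambda s)$ classes. $\Box$

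\section{{\bfseries The order of growth of $\pi_0(A)$}}

Fix the invariant top form on $G$ that takes the value $1$ on a basis of $\Lambda$. It defines Haar measures on $G(\R)$ and on each $G(\Q_p)$. The next lemma is what allows us to treat arbitrary orders.

\begin{lemma}\label{volume}
We have $\vol(K_p)\asymp1$, uniformly in $A$, $\lambda$ and $p$.
\end{lemma}

\emph{Proof.} The exponential maps $p^2\Lambda\otimes\Z_p$ onto $K_p\cap(1+p^2R_p)$ and preserves measure. This subgroup has index at most $p^{2m}$ in $K_p$, which settles any bounded range of primes.

The regular representation on $R$ embeds $G$ in $\GL_m$, where it is defined by equations of bounded degree. Let $\mathcal G$ be its schematic closure over $\Z_p$, so that $K_p=\mathcal G(\Z_p)$. We claim that, for $p$ large in terms of $g$, the scheme $\mathcal G$ is smooth and its special fibre has a bounded number of components.

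If not, there is a sequence of examples with $m$ fixed and $p\to\infty$, in which either smoothness always fails or the number of components tends to infinity. Let $\mathcal O$ be a nonprincipal ultraproduct of the corresponding rings $\Z_p$. It is a valuation ring containing $\Q$, and the equations define a subgroup of $\GL_m$ over its fraction field. The closure of this subgroup over $\mathcal O$ is a flat group scheme of finite type. It is finitely presented by Nagata's theorem \cite{Na}, and smooth by Cartier's theorem.

Finitely many polynomial identities express that its equations define a smooth scheme with the given generic fibre. By \L o\'s's theorem, they hold for infinitely many members of the sequence. For these members, $\mathcal G$ is smooth and defined by equations of one fixed degree. B\'ezout's theorem then bounds the number of components, a contradiction.

For large $p$ we thus have $\Lie\mathcal G=\Lambda\otimes\Z_p$ and $\vol(K_p)=|\mathcal G(\F_p)|\,p^{-\dim G}$. A connected linear group of dimension $e$ over $\F_p$ has between $(p-1)^e$ and $(p+1)^e$ rational points, and the lemma follows. $\Box$

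\begin{proposition}\label{mass}
We have $\Delta^{1/2}D^{-\eps}\ll h(\lambda)\ll\Delta^{1/2}D^\eps$.
\end{proposition}

\emph{Proof.} Let $L(s)=\prod L_p(s)$ be the Artin $L$-function of the character group of $G$. Only the factors of type $\mathrm{SO}_2$ contribute to it. Each gives the $L$-function of the quadratic character of a CM field over its real subfield. These fields have bounded degree and are unramified outside $2D$, so their discriminants are at most a bounded power of $2D$. The Brauer--Siegel theorem gives $D^{-\eps}\ll L(1)\ll D^\eps$.

The groups $G(\Q)\cap xKx^{-1}$ are finite subgroups of $\GL_m(\Q)$, so they have bounded order. As the Tamagawa number is $2^a$, we obtain
$$
h(\lambda)\asymp L(1)\,\vol(G(\R))^{-1}\prod_p\big(L_p(1)\vol(K_p)\big)^{-1}.
$$
The volume of $G(\R)$ is $\Delta^{-1/2}$ times its Riemannian volume for the metric $\Tr(xy^\dagger)$. The latter takes finitely many values for given $g$. For $p\nmid2D$, the order formula for finite reductive groups gives $L_p(1)\vol(K_p)=1+O(p^{-2})$. By Lemma \ref{volume}, every factor lies between two positive constants. So the product over $p$ lies between constant multiples of $D^{-\eps}$ and $D^\eps$. $\Box$

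\begin{lemma}\label{indep}
Changing the principal polarization changes $\Delta$ by a bounded factor.
\end{lemma}

\emph{Proof.} Let $\Lambda'$ be the lattice attached to $\lambda s$. Suppose that $u$ is a square root of $s$ which is a polynomial in $s$ over an extension of $\Q_p$. Then $x\mapsto u^{-1}xu$ maps $\Lie G_\lambda$ onto $\Lie G_{\lambda s}$. It preserves $-\Tr(xy)$, which is the given form on both spaces.

For odd $p$, Hensel's lemma provides such a $u$ which is a unit over an unramified extension of $\Z_p$. So the discriminants of $\Lambda$ and $\Lambda'$ have the same valuation at $p$.

For $p=2$, let $\mathcal K$ be the compositum of the finitely many extensions of $\Q_2$ of degree at most $2m$. Let $f\in\Z_2[T]$ be monic of degree $m$ with unit constant term. Then $T$ has a square root in $\mathcal K[T]/(f)$. By the implicit function theorem, this root can be continued to all nearby $f$. Since these polynomials form a compact set, the coefficients of the root can be taken bounded. Apply this to the characteristic polynomial of $s$ on $R$. Then $u$ and $u^{-1}=us^{-1}$ have bounded denominators, so the two valuations at $2$ differ by a bounded amount. $\Box$

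\medskip
\emph{Proof of Theorem \ref{BS}.} The number $D$ does not depend on $\lambda$, since it is also the absolute discriminant of $\Tr(xy)$ on $I$. The theorem follows from Propositions \ref{classes} and \ref{mass} and Lemma \ref{indep}. $\Box$

\medskip\noindent{\bfseries Examples.} In the setting of \cite[Theorem 1.1]{Ro}, we have $\Lambda=R_F\,\mu$, where $R_F$ is the ring of integers of $F$ and $\mu^2$ generates the reduced discriminant $\mathfrak d$ of the quaternion algebra. So $\Delta\asymp|\disc F|\cdot\mathrm N(\mathfrak d)$. For $A=E^g$, with $g\ge2$ and $\End(E)$ an imaginary quadratic order of discriminant $-d$, we find $\Delta\asymp d^{g(g+1)/2-1}$. If instead $E$ is supersingular in characteristic $p$, then $\Delta\asymp p^{g(g+1)}$.

\begin{remark}\label{three}
Suppose that every simple factor of $E'$ has degree at least $3$ over its centre. The simple modules of $E'\otimes\C$ are then nontrivial, irreducible and pairwise nonisomorphic under $\Lie G$. So $\Lambda$ generates the algebra $E'$.

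By Minkowski's second theorem, the integral lattice $\Lambda$ has a basis of vectors of length $\ll\Delta^{1/2}$. The products of at most $m$ of them lie in $I$ and span $E'$. Hadamard's inequality gives $D\ll\Delta^{c}$ with $c=c(g)$. In this case, therefore, $\pi_0(A)\gg D^{\delta}$ for some $\delta=\delta(g)>0$. This applies in particular to the division algebras of odd degree over CM fields that motivated \cite[Conjecture 1.4]{Ro}.
\end{remark}

\emph{Proof of Corollary \ref{coleman}.} If $D$ is bounded, then $I$ has a basis of bounded length. In such a basis the multiplication and the involution have bounded coefficients. So there are finitely many possibilities for $(I,\dagger)$, and $\Delta$ is bounded. By Theorem \ref{BS}, (1) implies (2).

Conversely, assume (2). By Zarhin's trick, $A'=(A\times\hat A)^4$ is principally polarizable. The simple factors of its geometric endomorphism algebra have degree at least $4$. By Remark \ref{three}, $\disc(A'_{\overline\Q})$ is bounded, so finitely many rings $R'=\End(A'_{\overline\Q})$ occur. Finally, $\End(A_{\overline\Q})=eR'e$ for an idempotent $e$, and the module $eR'$ has finitely many possible isomorphism classes by the Jordan--Zassenhaus theorem. $\Box$

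\medskip
It remains to deduce the first theorem of the introduction.

\medskip
\emph{Proof of Theorem \ref{main}.} Let $A$ be simple of dimension $g$ and principally polarizable. If $\End(A)\otimes\Q$ is a field or a totally definite quaternion algebra, then $D=\Delta=1$ and $\pi_0(A)$ is bounded.

A division algebra of degree $d\ge2$ over a CM field can only occur if $d^2$ divides $g$. For $g=4$ it would be a quaternion algebra over an imaginary quadratic field, and this is excluded by \cite[Theorem 5]{Sh}.

By Albert's classification, there remain the totally indefinite quaternion algebras, with $g=2[F:\Q]r$. Here $r$ is odd if $g$ is square-free, $r\le2$ if $g=4$, and $r=1$ in the case of quaternionic multiplication. By Lemma \ref{auto}, $A$ is of quaternionic type. Statements (1) and (3) now follow from Theorem \ref{jac}, after enlarging $N$.

Finally, suppose that $\pi_J(A)>N$. All conjugates of $A$ under $\operatorname{Aut}(\C)$ have the same endomorphism ring and the same value of $\pi_J$. By (1) they are finite in number, and each has finitely many principal polarizations. So a point of $\cA_g$ with underlying variety $A$ has a finite orbit under $\operatorname{Aut}(\C)$. It is therefore algebraic, which proves (2). $\Box$

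\end{document}
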